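\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Gravitational waves from a general 5D geometrical vacuum: the spectra allowed by pre-inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the spectrum of gravitational waves induced on a spatially flat universe embedded in a 5D vacuum with a non-compact extra dimension. We treat every 5D vacuum that shares the spatial symmetry of this universe, with any cosmological constant $\Lambda_5$ and any Weyl curvature. The expansion need not be de Sitter or slow-roll, and no separation constant is left to be fitted. For $\Lambda_5\le0$ the waves do not freeze out, and the vacuum tensor index lies between $2$ and $3$ (between $1$ and $3$ at finite temperature). For $\Lambda_5>0$ a Euclidean pre-inflationary stage gives exactly ${\cal P}_T=32G_5(\Lambda_5/6)^{3/2}/\pi^2$ on all scales, for any Weyl curvature and with the full back-reaction of a homogeneous massless scalar. In every homogeneous state that is regular in the ultraviolet, the corrections to this value decay faster than any power of the wavenumber, and this statement is optimal. Hence the small constant tilt previously fitted to Planck 2018 data is not produced by any of these vacua.
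\end{abstract}

\maketitle

\noindent Induced matter theory, 5D vacuum, pre-inflation, gravitational waves.

\section{Introduction}

Relic gravitational waves are a natural probe of extra dimensions, because they propagate in the whole space-time. In the induced matter theory \cite{W} the universe is a hypersurface, or leaf, of a five-dimensional (5D) vacuum with a non-compact extra dimension. The gravitational waves on the leaf are the restriction of the 5D ones, so the 5D geometry and its quantum state should determine their spectrum.

Bellini, Madriz Aguilar, Montes and S\'anchez \cite{BMMS} studied this problem within relativistic quantum geometry, for a pre-inflationary universe that starts Euclidean and becomes Lorentzian. They took a Ricci-flat canonical metric with de Sitter leaves and kept one separated mode along the extra dimension. The resulting tensor index depends on a free constant, which they adjusted to $n_T=0.036$ using Planck data. Earlier 5D calculations also adjust the mass of a single mode \cite{E1,E2}.

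Complete mode sums are known for maximally symmetric backgrounds. Bertola {\it et al.} \cite{Ber} decomposed the Minkowski and de Sitter vacua on de Sitter leaves. Antoniadis, Cunat and Guillen \cite{ACG} obtained the spectrum of isotropic 5D slow-roll inflation in the Bunch--Davies state, and the background history before such inflation is discussed in \cite{AAC}. A Kasner-like pre-inflation has been studied in four dimensions, where a WKB calculation finds a correction of order $k^{-6}$ \cite{KM}.

In this work we solve the problem for all 5D vacua with the symmetry of a spatially flat universe. For $\Lambda_5\le0$ we prove two-sided bounds on $n_T$ and show that the spectrum decays with the expansion. For $\Lambda_5>0$ we find the late-time spectrum exactly, and we prove that in five dimensions the pre-inflationary corrections vanish to all orders in $1/k$, in every regular state. To our knowledge these results are new for vacua with Weyl curvature.

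For $\Lambda_5>0$ we use an idea of Maldacena \cite{Mal} (see also \cite{GV,Cot}): the modulus of the 5D de Sitter wave function comes from the continuation of a logarithm. We apply it to Kasner--de Sitter backgrounds and prove that it controls all regular states, including those with no Euclidean origin. A related absence of power corrections was argued by Caron-Huot \cite{CH} for thermal spectral functions of strongly coupled ${\cal N}=4$ Yang--Mills theory.

Section II lists the 5D vacua, and section III defines the 4D spectrum. Section IV deals with $\Lambda_5\le0$. In section V we construct the pre-inflationary modes for $\Lambda_5>0$, and in section VI we obtain their spectrum. Scalar fluctuations and observations are discussed in section VII, and section VIII contains our final comments.

\section{The 5D formalism}

We use the signature $(-,+,+,+,+)$ and the vacuum equations $R_{ab}=\frac23\Lambda_5\,g_{ab}$. A metric with the symmetry of a spatially flat universe has the form
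\begin{equation}
ds_5^2=\gamma_{AB}(y)\,dy^Ady^B+r^2(y)\,d\vec x^{\,2},
\end{equation}
where $\gamma_{AB}$ is two-dimensional and, for an expanding universe, $dr\neq0$. We recall the Birkhoff theorem for this case \cite{BCG}. The $AB$ equations give $\nabla_A\nabla_Br=\frac12\gamma_{AB}\Box_\gamma r$. Thus $\epsilon^{AB}\partial_Br$ is a Killing vector, and $f=(\nabla r)^2$ is a function of $r$ with $f'=\Box_\gamma r$. The $ij$ equations read $f'/r+2f/r^2=-\frac23\Lambda_5$. Where $f\ne0$ we therefore have
\begin{equation}\label{birk}
ds_5^2=-f\,dT^2+\frac{dr^2}{f}+r^2d\vec x^{\,2},\qquad f=-\frac{\Lambda_5}{6}r^2-\frac{\mu}{r^2},
\end{equation}
and the constant $\mu$ measures the Weyl curvature. If $f\equiv0$, then $\nabla r$ is null and parallel, and
\begin{equation}\label{flat}
ds_5^2=-dr\,dv+r^2d\vec x^{\,2}.
\end{equation}
This is Minkowski space, with inertial coordinates $X^-=r$, $X^+=v+r\vec x^{\,2}$ and $\vec X=r\vec x$. At large $r$ there are four cases:
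\begin{itemize}
\item[(F)] flat: $\Lambda_5=\mu=0$;
\item[(S)] static: $\Lambda_5<0$ with any $\mu$, or $\Lambda_5=0$ with $\mu<0$;
\item[(K)] Kasner: $\Lambda_5=0$ with $\mu>0$;
\item[(D)] asymptotically de Sitter: $\Lambda_5>0$ with any $\mu$.
\end{itemize}

Gravitational waves are the perturbations $d\vec x^{\,2}\to(\delta_{ij}+h_{ij})dx^idx^j$, with $h_{ij}$ transverse and traceless. They are gauge invariant and decouple at linear order. Write $h_{ij}=\sqrt{32\pi G_5}\sum_M\epsilon^M_{ij}\varphi_M$, with orthonormal polarizations $M=+,\times$. Then each $\varphi_M$ has the action of a canonical, massless, minimally coupled 5D scalar \cite{KIS}. Expanding in orthonormal real standing waves of wavenumber $k>0$, we obtain real 2D fields $\varphi_k(y)$ that obey
\begin{equation}\label{wave}
\frac1{r^3}\nabla_A\left(r^3\nabla^A\varphi_k\right)-\frac{k^2}{r^2}\,\varphi_k=0 .
\end{equation}

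\section{The 4D formalism}

A leaf is a time-like curve $y(t)$, with proper time $t$, times the three-space. Its metric is $ds_4^2=-dt^2+a^2d\vec x^{\,2}$ with $a(t)=r(y(t))$, and its tensor perturbation is the restriction of $h_{ij}$. As in \cite{BMMS}, no junction condition is imposed on it. We assume only that $a\to\infty$ and that $H=\dot a/a$ is positive and bounded at late times.

The variance of $\varphi_k$ at a point has the usual logarithmic divergence of a 2D field, so we give the leaf a fixed proper thickness $\delta$. Let $W(s)\geq0$ be smooth and supported in $|s|\le\delta$, with $\int W ds=1$. We define $\varphi_k[W]=\int W\varphi_k\,ds$, where $s$ is the proper length along a space-like curve through $y(t)$. This curve is $T={\rm const}$ in case (S) and $r={\rm const}$ in cases (K) and (D). In case (F) the leaf has $\dot v=1/\dot a$, and we use the curve normal to it given by
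\begin{equation}\label{curve}
r=a\,e^{Hs},\qquad v=v(t)+\frac{e^{-Hs}-1}{aH^2}.
\end{equation}
In every case $r/a$ stays between two positive constants on the support of $W$ at late times.

We consider quantum states that are homogeneous and isotropic in $\vec x$ and symmetric in the two polarizations. With $C_k=\langle\varphi_k[W]^2\rangle$, the spectrum and its index between $k_1<k_2$ are
\begin{equation}\label{spec}
{\cal P}_T(k)=64\pi G_5\,\frac{k^3}{2\pi^2}\,C_k,\qquad
n_T=\frac{\ln\left[{\cal P}_T(k_2)/{\cal P}_T(k_1)\right]}{\ln(k_2/k_1)} .
\end{equation}

In each case we shall choose a reference Fock vacuum, denoted by a superscript $0$. Then $\varphi_k[W]=(C_k^0)^{1/2}(b+b^\dagger)$, where $b$ annihilates a normalized wave packet. For any other state $\Psi$, let $\nu(k)=\sinh^2\zeta(k)$, with $\zeta\ge0$, be the supremum of the occupation numbers of the normalized packets of wavenumber $k$. If $\|b\Psi\|^2=N$, then $\|b^\dagger\Psi\|^2=N+1$, and the triangle inequality places $\|(b+b^\dagger)\Psi\|$ between $\sqrt{N+1}-\sqrt N$ and $\sqrt{N+1}+\sqrt N$. Hence, at all times,
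\begin{equation}\label{state}
e^{-2\zeta(k)}\le\frac{{\cal P}_T(k)}{{\cal P}^0_T(k)}\le e^{2\zeta(k)} .
\end{equation}
Here the state need not be Gaussian, nor homogeneous along the extra dimension.

\section{4D gravitational waves for $\Lambda_5\le0$}

\subsection{The flat vacuum}

The reference state is the Minkowski vacuum. Its two-point function is $1/(8\pi^2d^3)$, where $d$ is the 5D distance. In the coordinates \eqref{flat},
\begin{equation}
d^2=rr'\left(|\vec x-\vec x'|^2+c^2\right),\qquad c^2=\left(\frac1r-\frac1{r'}\right)(v-v').
\end{equation}
The 3D Fourier transform of $(\vec x^{\,2}+c^2)^{-3/2}$ is $4\pi K_0(kc)$. Therefore
\begin{equation}\label{K0}
\langle\varphi_k(y)\varphi_k(y')\rangle^0=\frac{K_0(kc)}{2\pi\,(rr')^{3/2}} .
\end{equation}
On the curve \eqref{curve} we have $c=|\xi-\xi'|$, where $\xi=(1-e^{-Hs})/(aH)$ and $d\xi=ds/r$. Let $\hat g(p)=\int Wr^{-1/2}e^{ip\xi}d\xi$, which does not depend on $k$. The Fourier representation of $K_0$ and Parseval's identity give
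\begin{equation}\label{CF}
C_k^0=\int\frac{dp}{4\pi}\frac{|\hat g(p)|^2}{\sqrt{p^2+k^2}}\le\int\frac{W^2\,ds}{2k\,r^2}.
\end{equation}
Thus $C_k^0$ decreases with $k$ and $kC_k^0$ increases, so that $2\le n_T\le3$. The two ends are approached as $k\to\infty$ and $k\to0$. Using $K_0(z)=-\ln z+O(1)$ in \eqref{K0}, we obtain for $a\to\infty$
\begin{equation}\label{white}
{\cal P}_T^0=\frac{16\,G_5}{\pi^2}\,w^2\left(\frac ka\right)^3\left[\ln\frac{a}{k\delta}+O(1)\right],
\end{equation}
where $w=\int We^{-3Hs/2}ds$ is close to $1$ for a thin leaf.

\subsection{The static vacua}

We work on the maximal interval of $r$ that extends to infinity and on which $f>0$. Equation \eqref{wave} has the form $\partial_T^2\varphi_k=-{\cal K}\varphi_k$ in $L^2(r^3f^{-1}dr)$. The quadratic form of ${\cal K}+\omega^2$ is
\begin{equation}
I_{k,\omega}[\psi]=\int dr\left[r^3f\,\psi'^2+\left(k^2r+\frac{\omega^2r^3}{f}\right)\psi^2\right].
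\end{equation}
We take the Friedrichs extension of ${\cal K}$. It selects the modes that are normalizable at an anti-de Sitter boundary and bounded at a naked singularity.

The observable $\varphi_k[W]$ is the scalar product of $\varphi_k$ with $J=\sqrt f\,W/r^3$. The variational principle for a positive operator gives
\begin{equation}\label{var}
\Gamma(k,\omega)\equiv\left(J,({\cal K}+\omega^2)^{-1}J\right)=\sup_{\psi\in C_c^\infty}\left\{2\int W\psi\,ds-I_{k,\omega}[\psi]\right\}.
\end{equation}
The reference state is the ground state. In it, and in the equilibrium state of temperature $\Theta$, the variances are
\begin{equation}\label{mats}
C_k^0=\int\frac{d\omega}{2\pi}\,\Gamma(k,\omega),\qquad C_k^\Theta=\Theta\sum_{n\in\mathbb Z}\Gamma(k,2\pi n\Theta).
\end{equation}
The second includes the Hartle--Hawking state of the black brane $\Lambda_5<0<\mu$.

For $\lambda>1$ we have $I_{k,\omega}\le I_{\lambda k,\omega}\le I_{\lambda k,\lambda\omega}\le\lambda^2I_{k,\omega}$. It follows from \eqref{var} that
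\begin{equation}
\Gamma(k,\omega)\ge\Gamma(\lambda k,\omega)\ge\Gamma(\lambda k,\lambda\omega)\ge\lambda^{-2}\,\Gamma(k,\omega).
\end{equation}
We insert this in \eqref{mats}, rescaling $\omega$ in the integral, and obtain
\begin{equation}\label{tilt}
\lambda^{-1}\le\frac{C^0_{\lambda k}}{C^0_k}\le1,\qquad\lambda^{-2}\le\frac{C^\Theta_{\lambda k}}{C^\Theta_k}\le1 .
\end{equation}

To bound the amplitude, we drop $\psi'^2$ in \eqref{var} and maximize pointwise. With $m=k\sqrt f/r$, this gives $\Gamma\le\int ds\,W^2\sqrt f\,r^{-3}(\omega^2+m^2)^{-1}$. The thermal sum of $(\omega^2+m^2)^{-1}$ is $\coth(m/2\Theta)/(2m)\le1/(2m)+\Theta/m^2$. Hence, for $\Theta\ge0$,
\begin{equation}\label{CS}
C_k^\Theta\le\int ds\,W^2\left[\frac1{2k\,r^2}+\frac{\Theta}{k^2\,r\sqrt f}\right].
\end{equation}

\subsection{The Kasner vacuum}

Now $T$ is space-like. For modes $u\,e^{ipT}$, and with $\tau=\ln r$, equation \eqref{wave} becomes
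\begin{equation}
u_{\tau\tau}+\Omega^2u=0,\qquad\mu^2\Omega^2=p^2r^6+\mu k^2r^2,
\end{equation}
and the normalization is $2\mu\,{\rm Im}(u\bar u_\tau)=1$. We use the Liouville--Green theorem (\cite{Olv}, Ch.~6, Theorem 2.2). It states that there is a solution $(2\mu\Omega)^{-1/2}e^{-i\int\Omega d\tau}(1+\epsilon)$ for which $|\epsilon|$ and $|\epsilon_\tau|/\Omega$ are at most $e^{\Delta}-1$, where
\[
\Delta=\int_\tau^\infty\Omega^{-1/2}\left|(\Omega^{-1/2})_{\tau\tau}\right|d\tau .
\]
These solutions define the reference state.

We have $0\le(\Omega^2)_\tau\le6\Omega^2$, $0\le(\Omega^2)_{\tau\tau}\le36\Omega^2$ and $\Omega\ge kr/\sqrt\mu$. Thus $\Delta\le12\sqrt\mu/(kr)$, uniformly in $p$. In terms of the physical momentum $\tilde p=pa/\sqrt\mu$ and the Fourier transform $\hat W$,
\begin{equation}
C_k^0=\frac{1+O(\sqrt\mu/ka)}{a^3}\int\frac{d\tilde p}{4\pi}\frac{|\hat W(\tilde p)|^2}{\sqrt{\tilde p^2+k^2/a^2}} .
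\end{equation}
This gives \eqref{white} again, with $w=1$.

Collecting \eqref{state}, \eqref{CF}, \eqref{white}, \eqref{tilt} and \eqref{CS}, we arrive at our first result.

\medskip\noindent{\bf Result 1.} {\it Let $\Lambda_5\le0$. On every leaf the following statements hold.
\begin{itemize}
\item[(a)] In cases (F) and (S) the reference vacuum has $2\le n_T\le3$ for all $k_1<k_2$. The thermal states of case (S) have $1\le n_T\le3$.
\item[(b)] In cases (F) and (K) the reference spectrum is \eqref{white}, so that $n_T\to3$ as $a\to\infty$.
\item[(c)] In every state with $\nu(k)<\infty$ we have ${\cal P}_T(k)=O(a^{-2})$, so the waves do not freeze out. The same holds in the thermal states with $\Lambda_5<0$.
\end{itemize}}

\section{Pre-inflation}

\subsection{Background dynamics and back-reaction effects}

Let $\Lambda_5=6H_5^2>0$. With $\eta=1/(H_5r)$ and $l=H_5T$, the metric \eqref{birk} is
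\begin{equation}\label{KdS}
ds_5^2=\frac1{H_5^2\eta^2}\left[-\frac{d\eta^2}{B}+B\,dl^2+d\vec x^{\,2}\right],\qquad B=1+\mu H_5^2\eta^4 .
\end{equation}
It describes an anisotropic pre-inflation, followed by 5D inflation as $\eta$ decreases to $0$. The modes $u(\eta)e^{ipl}$ and their normalization satisfy
\begin{equation}\label{mode}
\eta^3\left(\eta^{-3}Bu'\right)'+BQ^2u=0,\qquad Q^2=k^2B_1+p^2B_2,\qquad\frac{2B\,{\rm Im}(\bar uu')}{(H_5\eta)^3}=1,
\end{equation}
with $B_1=B^{-1}$ and $B_2=B^{-2}$. We write $q^2=k^2+p^2$. We shall use only the following property: {\it $B$, $B_1$ and $B_2$ are positive, real-analytic functions of $\eta^4$, equal to $1$ at $\eta=0$.}

This property survives the back-reaction of a homogeneous, massless, minimally coupled scalar. Such a field does not enter the spatial Ricci equations. In terms of the 5D proper time $t_5$, the four scale factors $a_i$ and their product ${\cal V}$, these equations are $({\cal V}\dot a_i/a_i)^{\cdot}=4H_5^2{\cal V}$. The solutions that start in a Kasner phase have
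\[
{\cal V}\propto\sinh4H_5t_5,\qquad a_i\propto{\cal V}^{1/4}(\tanh2H_5t_5)^{c_i-1/4},\qquad\textstyle\sum_ic_i=1 .
\]
Setting $H_5\eta=e^{-H_5t_5}$ and $X=(H_5\eta)^4$, we obtain
\begin{equation}\label{back}
ds_5^2=\frac{-d\eta^2+A_1^2\,d\vec x^{\,2}+A_2^2\,dl^2}{H_5^2\eta^2},\qquad A_i=(1-X)^{c_i}(1+X)^{\frac12-c_i},
\end{equation}
with $3c_1+c_2=1$. The scalar does not source tensor modes, so \eqref{mode} holds with $B=1-X^2$ and $B_i=A_i^{-2}$. All that follows applies to both \eqref{KdS} and \eqref{back}.

\subsection{The Euclidean stage}

Choose $\eta_0>0$ such that $B$, $B_1$ and $B_2$ are analytic and differ from $1$ by at most $1/2$ in the disc $|\eta|\le2\eta_0$. On the imaginary axis $\eta=iy$ the metric is real and definite. We start the modes there, with $u(i\eta_0)=0$, and rotate $\theta=\arg\eta$ from $\pi/2$ to $0$. This is a 5D counterpart of the rotation of time used in \cite{BMMS}.

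On the imaginary axis \eqref{mode} reads $(y^{-3}B\phi_y)_y=y^{-3}BQ^2\phi$, with positive coefficients. Take a real solution with $\phi=0$ and $\phi_y<0$ at $y=\eta_0$. Since $y^{-3}B\phi_y$ increases with $y$ wherever $\phi>0$, we have $\phi_y<0$ and $\phi>0$ for $0<y<\eta_0$. The Frobenius exponents at the origin are $0$ and $4$. Thus $\phi(0)$ is finite and positive, and we may set $\phi(0)=1$.

The orders $\eta^0$ and $\eta^2$ of \eqref{mode} involve only the values of $B$, $B_1$ and $B_2$ at the origin. They give
\begin{equation}\label{frob}
\phi=\phi_0(\eta)+\left[A-\frac{q^4}{16}\ln\eta\right]\phi_4(\eta),\qquad
\phi_0=1+\frac{q^2\eta^2}{4}+O(\eta^6),\quad\phi_4=\eta^4+O(\eta^6).
\end{equation}
Here $\phi_0$ and $\phi_4$ are even power series with real coefficients, convergent in the disc. They are real on both axes. Since $\phi$ is real on the imaginary axis, where $\ln\eta=\ln y+i\pi/2$, it follows that
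\begin{equation}
{\rm Im}\,A=\frac{\pi q^4}{32}.
\end{equation}

On the real axis $\eta^{-3}B\,{\rm Im}(\bar\phi\phi')$ is constant. Its limit at the origin is $4\,{\rm Im}\,A=\pi q^4/8>0$. The normalized modes are therefore
\begin{equation}\label{exact}
u=\frac{2H_5^{3/2}}{\sqrt\pi\,q^2}\,\phi,\qquad u(0)^2=\frac{4H_5^3}{\pi q^4}.
\end{equation}
They define our reference state. The constant ${\rm Re}\,A$ depends on $\eta_0$ and on the background, but it does not enter $u(0)$.

\subsection{Ultraviolet regularity}

We now show that these modes have positive frequency to all adiabatic orders. The function $\psi=\sqrt B\,(H_5\eta)^{-3/2}u$ obeys
\begin{equation}
\psi''+(Q^2-V)\psi=0,
\end{equation}
where $V=O(\eta^{-2})$ does not depend on $k$ or $p$. Fix any real time $\eta_1>0$ in the region where $B$, $B_1$ and $B_2$ are positive. Consider the path that runs straight from $i\eta_0$ to $\eta_0$, and then along the real axis to $\eta_1$. The estimates below hold near this path for large $q$, uniformly in $p/q$, and $C$ denotes a generic constant.

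The adiabatic frequencies and modes of order $j$ are
\begin{equation}
\Omega_0=Q,\qquad\Omega_{j+1}^2=Q^2-V+\Omega_j^{1/2}\left(\Omega_j^{-1/2}\right)'',\qquad
\chi_\pm=\frac{e^{\pm i\int_{\eta_1}^\eta\Omega_jd\eta}}{\sqrt{2\Omega_j}} .
\end{equation}
The mode $\chi_+$ has positive frequency, because $\eta$ decreases with time. We have $\chi_\pm''+(Q^2-V)\chi_\pm=\varepsilon_j\chi_\pm$, with $\varepsilon_j=\Omega_{j+1}^2-\Omega_j^2$.

Clearly $\varepsilon_0=O(1)$. If $\varepsilon_j=O(q^{-2j})$, then $\ln(\Omega_{j+1}/\Omega_j)=O(q^{-2j-2})$. The expression $\Omega^{1/2}(\Omega^{-1/2})''$ contains only derivatives of $\ln\Omega$, so Cauchy's estimates on a slightly smaller neighbourhood give $\varepsilon_{j+1}=O(q^{-2j-2})$. Hence $\varepsilon_j=O(q^{-2j})$ for all $j$.

Write $\psi=\alpha\chi_++\beta\chi_-$ and $\psi'=\alpha\chi_+'+\beta\chi_-'$. Then $\alpha'\chi_+=-\beta'\chi_-=i\varepsilon_j\psi/(2\Omega_j)$, and the ratio $\rho=\beta\chi_-/(\alpha\chi_+)$ obeys
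\begin{equation}\label{ric}
\rho'=-2i\Omega_j\,\rho-\frac{i\varepsilon_j}{2\Omega_j}(1+\rho)^2,\qquad\rho(i\eta_0)=-1 .
\end{equation}
On the first segment $d\eta=e^{-i\pi/4}|d\eta|$. There $|Q^2/q^2-1|\le1/2$, so that $|\arg Q|\le\pi/12$ and $|Q|\ge q/\sqrt2$. Thus ${\rm Re}(-2i\Omega_je^{-i\pi/4})\le-q/2$ for large $q$, and
\begin{equation}
\frac{d|\rho|}{|d\eta|}\le-\frac q2|\rho|+Cq^{-2j-1}(1+|\rho|)^2 .
\end{equation}
It follows that $|\rho|$ never exceeds $1$, and that $|\rho(\eta_0)|\le e^{-q\eta_0/\sqrt2}+O(q^{-2j-2})$.

On the real segment $\Omega_j$ is real, so only the last term of \eqref{ric} changes $|\rho|$. There we also have $|\rho|=|\beta/\alpha|$ and $|\alpha|^2-|\beta|^2=1$. We conclude that
\begin{equation}\label{beta}
\beta(\eta_1)=O(q^{-2j-1})\qquad\text{for every }j .
\end{equation}

Consider a state that is homogeneous also in $l$, and let $N_{kp}$ be its occupation numbers relative to \eqref{exact}, assumed locally bounded for $q>0$. We call it {\it regular} if, for every $j$, its occupation numbers relative to the adiabatic modes of order $j$ at $\eta_1$ are $O(q^{-j})$. This is the usual requirement of adiabaticity to all orders \cite{LR}. A Bogoliubov transformation takes $\sqrt N$ to at most $|\alpha|\sqrt N+|\beta|\sqrt{N+1}$, where $N$ is the larger of the occupation numbers at $\pm p$. By \eqref{beta}, {\it a homogeneous state is regular if and only if $N_{kp}$ decays faster than every power of $q$.} In particular, the reference state is regular.

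\section{4D gravitational waves from pre-inflation}

To take the late-time limit under the integral over $p$, we need the following bound at fixed $k$:
\begin{equation}\label{unif}
|u|^2\le C\left(q^{-4}+\eta^3/q\right),\qquad0<\eta\le\eta_0 .
\end{equation}
To obtain it, consider $E_1=|\psi'|^2/Q+Q|\psi|^2$ and $E_2=B^2(|u'|^2+Q^2|u|^2)$. The equations of motion give
\begin{equation}
|E_1'|\le\frac{|Q'|+|V|}{Q}\,E_1,\qquad E_2'=\frac{6B^2}{\eta}|u'|^2+(B^2Q^2)'|u|^2\ge-CE_2 .
\end{equation}
For large $q$, $E_1(\eta_0)$ is bounded by \eqref{beta}, and the coefficient $O(1+q^{-1}\eta^{-2})$ has a bounded integral over $[1/q,\eta_0]$. So $E_1$ is bounded on that interval. This gives $|u|^2\le C\eta^3/q$ there, and also $E_2(1/q)\le Cq^{-2}$. The second inequality then gives $|u|^2\le Cq^{-4}$ for $\eta\le1/q$. For bounded $q\geq k$ the second inequality alone is enough. This proves \eqref{unif}.

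A homogeneous state has, besides $N_{kp}$, a pair amplitude $M_{kp}$ between the modes $p$ and $-p$, with $|M_{kp}|^2\le N_{kp}(1+N_{k,-p})$. Its variance is
\begin{equation}
C_k=\int\frac{dp}{2\pi}\left|\hat W\!\left(p/\sqrt{g_{ll}}\right)\right|^2\left[(1+2N_{kp})|u|^2+2\,{\rm Re}\left(M_{kp}u^2\right)\right].
\end{equation}
It depends on the leaf only through $\eta$, which tends to $0$ as $a\to\infty$. Suppose that $N_{kp}$ is bounded in $p$. By \eqref{unif}, the region $|p|>1/\eta$ contributes $O(\eta^3)$, and elsewhere the integrand is at most $Cq^{-4}$. Dominated convergence, $\hat W(0)=1$ and \eqref{exact} now give
\begin{equation}\label{frozen}
{\cal P}_\infty(k)\equiv\lim_{a\to\infty}{\cal P}_T(k)={\cal P}_*\int dp\,\frac{2k^3}{\pi q^4}\left[1+2N_{kp}+2\,{\rm Re}\,M_{kp}\right],\qquad
{\cal P}_*=\frac{32\,G_5H_5^3}{\pi^2}.
\end{equation}
The thickness of the leaf has dropped out, and the weight $2k^3/(\pi q^4)$ has unit integral.

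Let $\bar N_k$ be the average of $N_{kp}$ with this weight. By the Cauchy--Schwarz inequality, the average of $|M_{kp}|$ is at most $[\bar N_k(1+\bar N_k)]^{1/2}$. So ${\cal P}_\infty/{\cal P}_*$ lies between the two values $(\sqrt{1+\bar N_k}\pm\sqrt{\bar N_k})^2$, that is,
\begin{equation}\label{dev}
\frac{({\cal P}_\infty-{\cal P}_*)^2}{{\cal P}_\infty{\cal P}_*}\le4\bar N_k\le\frac{8}{\pi k^2}\int dp\;q\,N_{kp}.
\end{equation}
For a regular state the right side decays faster than every power of $k$. In general we may integrate \eqref{dev} against $k^4dk$. In terms of the comoving excitation energy per polarization, ${\cal E}=(2\pi)^{-4}\int d^3k\,dp\;qN_{kp}$, we obtain
\begin{equation}\label{sum}
\int_0^\infty dk\,k^4\,\frac{({\cal P}_\infty-{\cal P}_*)^2}{{\cal P}_\infty{\cal P}_*}\le32\pi^2\,{\cal E}.
\end{equation}

Conversely, let $R(k)$ be a continuous function that lies between two positive constants, with $R-1$ decaying faster than every power. Choose $L$ so large that the weight $c_L$ of the region $|p|\le Lk$, which does not depend on $k$, exceeds $1-\inf R$. In that region replace $u$ by $u\cosh z+\bar u\sinh z$, where $e^{2z}=1+(R-1)/c_L$. The new vacuum has $N_{kp}=\sinh^2z$ there and $N_{kp}=0$ elsewhere, so it is regular. Since $u(0)$ is real, it is multiplied by $e^z$, and ${\cal P}_\infty=R\,{\cal P}_*$. We have thus obtained our second result.

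\medskip\noindent{\bf Result 2.} {\it Let $\Lambda_5>0$. On every leaf of any of the backgrounds \eqref{KdS} or \eqref{back}, the following statements hold.
\begin{itemize}
\item[(a)] The state prepared by the Euclidean stage is regular, and ${\cal P}_\infty(k)=32G_5H_5^3/\pi^2$ exactly, for all $k>0$.
\item[(b)] In every regular state, ${\cal P}_\infty(k)={\cal P}_*[1+O(k^{-j})]$ as $k\to\infty$, for every $j$. Every continuous function with this behaviour that lies between two positive constants is the spectrum of a regular state.
\item[(c)] Every homogeneous state with $\nu(k)<\infty$ obeys \eqref{sum}. In particular, if ${\cal E}<\infty$, then ${\cal P}_\infty$ cannot be asymptotic at large $k$ to a power law with $n_T\ne0$.
\end{itemize}}

For states that are not homogeneous in $l$, \eqref{state} still confines the late-time spectrum between $e^{-2\zeta}{\cal P}_*$ and $e^{2\zeta}{\cal P}_*$.

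As a check, with $M_*^3=1/(8\pi G_5)$ we have ${\cal P}_*=4H_5^3/(\pi^3M_*^3)$. This is the known amplitude for isotropic 5D de Sitter space with a large extra dimension (\cite{ACG}; Eq.~(5.7) of \cite{AAC}). Since \eqref{exact} and \eqref{beta} hold mode by mode, they also apply to the compact dimension of those models.

\section{4D scalar fluctuations and observational constraints}

The geometrical scalar of \cite{BMMS} obeys $^{(5)}\Box\,\delta\sigma=0$ on the vacuum background, which is \eqref{wave}. Up to normalization, both results therefore hold for its spectrum on these vacua, with $n_s-1$ in place of $n_T$. The reference and thermal states give $2\le n_s\le4$ at late times for $\Lambda_5\le0$, and the reference state gives $n_s=1$ for $\Lambda_5>0$. If $\delta\sigma$ is identified with the observed scalar mode, neither agrees with $n_s=0.9649\pm0.0042$ \cite{Planck}.

We can also see where the free index of \cite{BMMS} comes from. Using the warp factor $F(l)$ of that paper as a coordinate $\varrho$, its Ricci-flat metric becomes $d\varrho^2+\varrho^2ds^2_{dS}$, with $ds^2_{dS}$ the unit de Sitter metric. This is case (F), whatever $F(l)$ is. A 4D mode with Hankel order $\lambda$ and index $3-2\lambda$ has the profile $\varrho^{-3/2\pm\lambda}$. In the measure $\varrho^2d\varrho$ of the Klein--Gordon norm, these profiles belong to the continuum only for ${\rm Re}\,\lambda=0$ (compare \cite{Ber}). The value $n_T=0.036$ needs $\lambda=1.482$, which is not in the spectrum.

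Exciting the normalizable modes does not repair this. To lower the index from $3$ to $0.036$ over three decades in $k$, \eqref{state} requires $\zeta(k_1)+\zeta(k_2)>10.2$. This means $\nu>6\times10^3$ at one end of the range. Even then the spectrum decays as $a^{-3}\ln a$.

\section{Final Comments}

We have replaced the adjustable power law of \cite{BMMS} by a classification that covers all the 5D vacua with the symmetry of a spatially flat universe. The sign of $\Lambda_5$ decides the outcome. For $\Lambda_5\le0$ no frozen spectrum is left in the states of Result 1, even if the leaf inflates. For $\Lambda_5>0$ the spectrum freezes at ${\cal P}_*$. A Kasner pre-inflation, the back-reaction of a massless scalar and the choice of a regular state leave no power-law correction to it. A tilt over a finite range of scales can be put into the state, at the energy cost \eqref{sum}.

Our treatment is linear in the perturbations and concerns leaves without junction conditions. It does not cover self-gravitating branes, which can bind a massless graviton \cite{LMW,GRS}, or a 5D inflaton with a potential, which gives a red tilt \cite{ACG}. A small tilt in the induced matter theory therefore requires a specially excited state or an additional ingredient of this kind.

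\end{document}
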